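\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[a4paper, width = 15cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Interval thickness of graphs -- a short proof from Hall's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is interval colorable if its edges can be labeled by integers so that the labels at each vertex are distinct and consecutive. Using the Regularity Lemma, Axenovich and Zheng showed that every $n$-vertex graph can be edge-decomposed into $o(n)$ interval colorable graphs. We give a short proof of this theorem that needs nothing beyond Hall's marriage theorem. A few more lines show that $8\sqrt{n}$ graphs suffice, which improves the bound $n^{5/6+o(1)}$ of Axenovich et al.~\cite{A8}. We also give a simple construction for the second result of Axenovich and Zheng, on graphs with many large gaps in the interval spectrum.

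In scheduling terms, any set of equally long one-to-one meetings among $n$ people, at most one for each pair, can be spread over at most $8\sqrt{n}$ days so that nobody waits between two meetings on the same day.
\end{abstract}

\section{Introduction}

An {\it interval coloring} of a graph $G$, a notion due to Asratian and Kamalian \cite{AK}, is a map $c\colon E(G)\to\mathbb{Z}$ under which the edges at each vertex receive distinct colors forming a set of consecutive integers. A graph that has such a coloring is {\it interval colorable}. If the vertices are people, the edges are meetings, and the colors are time slots, then an interval coloring is a schedule without waiting times. Forests and regular bipartite graphs are interval colorable, and odd cycles are not.

\medskip

Asratian, Casselgren, and Petrosyan \cite{ACP} defined the {\it interval thickness} $\theta(G)$ as the least number of interval colorable subgraphs whose edge sets partition $E(G)$. It counts the days needed to hold all the meetings if no waiting is allowed within a day. Write $\theta(n)$ for the maximum of $\theta(G)$ over all graphs on $n$ vertices. The bound $\theta(n)\leq 2\lceil n/5\rceil$ from \cite{ACP} was made sublinear as follows.

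\begin{theorem}[Axenovich, Zheng \cite{AZ}]\label{sublinear}
$\theta(n)=o(n)$.
\end{theorem}

The earlier proofs known to us cover most of the edges by regular bipartite graphs and the rest by forests. Their difficulty lies in finding the regular graphs. Axenovich and Zheng use Szemer\'edi's Regularity Lemma and a result on factors of super-regular pairs. Hollom, Portier, and Versteegen \cite{HPV} obtain $\theta(n)\leq n^{8/9+o(1)}$ from a density increment argument and a criterion for $k$-factors. Axenovich, Gir\~ao, Hollom, Portier, Powierski, Savery, Tamitegama, and Versteegen \cite{A8} deduce $\theta(n)\leq n^{5/6+o(1)}$ from a theorem of R\"odl and Wysocka \cite{RW} on regular subgraphs of dense graphs. They also show that $\theta(G)\leq m^{5/11+o(1)}$ for graphs with $m$ edges, and that $\theta(n)=\Omega(\log n/\log\log n)$.

\medskip

We give an elementary proof of Theorem \ref{sublinear} that also improves these upper bounds.

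\begin{theorem}\label{bound}
Let $G$ be a graph with $n$ vertices and $m$ edges. Then
\begin{enumerate}
\item $\theta(G)\leq 3(2m)^{1/3}\leq 3n^{2/3}$, and
\item $\theta(G)\leq 8\sqrt{n}$.
\end{enumerate}
\end{theorem}

The point of the proof is that regular subgraphs are not needed. If $M_1,\ldots,M_d$ are edge-disjoint matchings with $V(M_1)\supseteq\cdots\supseteq V(M_d)$, then giving $M_i$ the color $i$ is already an interval coloring of their union. Such matchings can be found by applying Hall's theorem repeatedly. This way of finding them is due to Pyber \cite{Py}, who used it as a first step towards a regular subgraph; see \cite{CJMM} for later developments. The overall plan, to remove large interval colorable graphs greedily and finish with forests, is the one of \cite{A8, HPV}. Our contribution is to use Pyber's matchings themselves as the graphs to be removed.

\medskip

The second result of \cite{AZ} concerns the {\it interval spectrum} $S(G)$ of a connected graph $G$, the set of all $t$ such that some interval coloring of $G$ uses exactly $t$ colors. A {\it gap} of $S(G)$ is a non-empty set consisting of all integers strictly between two successive elements of $S(G)$.

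\begin{theorem}[Axenovich, Zheng \cite{AZ}]\label{gaps}
Given positive integers $k$ and $d$, one can find a connected planar bipartite graph whose interval spectrum has exactly $k$ gaps, all of size at least $d$.
\end{theorem}

The original proof analyzes all interval colorings of a graph taken from a construction of Sevastianov \cite{S}. We use a simpler building block, for which one inequality is enough. The resulting spectrum is an arithmetic progression.

\medskip

Section \ref{preliminaries} contains the lemmas for Theorem \ref{bound}. Section \ref{construction} is independent of it and is used only for Theorem \ref{gaps}. The theorems are deduced in Section \ref{proofs}.

\section{Definitions and preliminary results}\label{preliminaries}

All graphs are finite and simple and have at least one vertex. A graph $G$ has $|G|$ vertices and $\|G\|$ edges, and $\theta(G)=0$ if $\|G\|=0$. For a vertex set $X$, let $N(X)$ be the set of vertices with a neighbor in $X$. For disjoint vertex sets $X$ and $Y$, the graph $G[X,Y]$ has vertex set $X\cup Y$ and consists of the edges of $G$ between $X$ and $Y$.

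The only result we quote is Hall's theorem, see \cite{D}: {\it a bipartite graph with parts $X$ and $Y$ has a matching covering $X$ if $|N(X')|\geq |X'|$ for all $X'\subseteq X$.} The first lemma is Pyber's argument \cite{Py}, stated in terms of colorings.

\begin{lemma}\label{nested}
Let $d\geq 0$ be an integer. Let $G$ be a bipartite graph with parts $A\neq\emptyset$ and $B$, where $|A|\geq |B|$ and each vertex of $A$ has degree at least $d$. Then $G$ has a subgraph $H$ with at least $1+2+\cdots+d$ edges that can be colored so that the edges at each vertex $x$ get the colors $1,\ldots,\deg_H(x)$.
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=0$, take $H$ with no edges. For $d\geq 1$, let $X$ be a minimal non-empty subset of $A$ with $|N(X)|\leq |X|$. It exists because $|N(A)|\leq |A|$. By minimality, $|N(X')|>|X'|$ for every non-empty proper subset $X'$ of $X$. We also have $|N(X)|\geq |X|$. This follows from $d\geq 1$ if $|X|=1$, and otherwise by taking $X'$ of size $|X|-1$. So $|N(X)|=|X|$, and by Hall's theorem $G[X,N(X)]$ has a perfect matching $M$. Note that $|M|=|N(X)|\geq d$.

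Let $G'$ be obtained from $G[X,N(X)]$ by deleting the edges of $M$. Its parts have equal sizes, and each vertex of $X$ has lost just one of its edges in $G$. Thus the induction hypothesis for $d-1$ gives a colored subgraph $H'$ of $G'$. Increase all colors of $H'$ by one and add $M$ in color $1$. Since $M$ covers every vertex of $G'$, the result is the required graph $H$.
\end{proof}

\begin{lemma}\label{dense}
Let $D>0$ be a real number. If $G$ has a subgraph of minimum degree at least $D$, then $G$ has an interval colorable subgraph with at least $D^2/8$ edges.
\end{lemma}

\begin{proof}
Split the vertices of the given subgraph into sets $A$ and $B$, $|A|\geq |B|$, with as many of its edges between them as possible. Every vertex has at least $D/2$ neighbors in the opposite set, since otherwise moving it would give a better split. Apply Lemma \ref{nested} to $G[A,B]$ with $d=\lceil D/2\rceil$.
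\end{proof}

The remaining graphs are handled by a well-known decomposition into forests.

\begin{lemma}\label{sparse}
Let $D>0$ be a real number. If $G$ has no subgraph of minimum degree at least $D$, then $\|G\|<D|G|$ and $\theta(G)\leq D$.
\end{lemma}

\begin{proof}
By deleting vertices of degree less than $D$ one at a time, order $V(G)$ so that each vertex sends fewer than $D$ edges to later vertices. In particular, $\|G\|<D|G|$. Number these edges $1,2,\ldots$ at each vertex, and let $F_i$, $1\leq i<D$, consist of the edges numbered $i$. Each $F_i$ is a forest, because the first vertex of a cycle sends two edges to later vertices.

Finally, forests are interval colorable. Grow each tree from one edge of color $1$ by adding leaves, and when a leaf is attached to a vertex $x$, give the new edge the color following the largest one present at $x$.
\end{proof}

\section{Construction of a graph with an evenly spaced spectrum}\label{construction}

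For integers $i\leq j$, let $[i,j]=\{i,i+1,\ldots,j\}$.

\subsection{Construction and properties of the graph $R(L)$}

For an integer $L\geq 15$, let $T$ be the tree in which a vertex $z$ is adjacent to $y_1,y_2,y_3$, the vertex $y_1$ is adjacent to leaves $x_1,\ldots,x_5$, the vertex $y_2$ to leaves $x_6,\ldots,x_{10}$, and the vertex $y_3$ to leaves $x_{11},\ldots,x_L$. The graph $R(L)$ consists of $T$ and a new vertex $r$, the {\it root}, joined to $x_1,\ldots,x_L$. It is planar and bipartite.

Petrosyan and Khachatrian \cite{PKh}, generalizing examples of Hertz, showed that a graph formed from a tree in this way is not interval colorable if the tree has too many leaves. They bound differences of colors along paths, an idea that goes back to Sevastianov \cite{S}. We use the same estimate, with $T$ chosen to make it tight.

\begin{lemma}\label{block}
The graph $R(L)$ has an interval coloring with the set of colors $[1,L]$. Moreover, suppose that $c$ is a proper edge-coloring of $R(L)$ in which the colors at each vertex other than $r$ are consecutive integers. Then $c$ uses exactly $L$ colors, they are consecutive, and all of them appear at $r$.
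\end{lemma}

\begin{proof}
Give $rx_i$ the color $i$ and $zy_j$ the color $6+j$. Give the edge of $T$ at $x_i$ the color $i-1$ if $i=7$ or $i\geq 11$, and the color $i+1$ otherwise. The sets of colors at $y_1,y_2,y_3$, and $z$ are $[2,7]$, $[6,11]$, $[9,L-1]$, and $[7,9]$. This proves the first statement.

Under $c$, the colors of two edges at a vertex $w\neq r$ differ by at most $\deg(w)-1$. Any two edges of $R(L)$ are linked by a path in $T$, possibly a single vertex, and such a path contains at most two of the $x_i$ and at most two of the $y_j$. Summing $\deg(w)-1$ along the path, we see that any two colors differ by at most
$$1+5+2+(L-10)+1=L-1.$$
Since $L$ distinct colors appear at $r$, the second statement follows.
\end{proof}

\subsection{Construction and properties of the graph ${\bf R}(k,L)$}

Take an edge $uv$ and $2k$ disjoint copies of $R(L)$. Identify the roots of $k$ copies with $u$ and the other $k$ roots with $v$. The resulting graph ${\bf R}(k,L)$ is connected, planar, and bipartite.

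\begin{lemma}\label{spectrum}
For $k\geq 1$ and $L\geq 15$, we have $S({\bf R}(k,L))=\{sL+1 : s\in[k,2k]\}$.
\end{lemma}

\begin{proof}
Consider an interval coloring, shifted so that $uv$ has color $0$. By Lemma \ref{block}, the interval of colors at $u$ is a disjoint union of $\{0\}$ and $k$ intervals of size $L$. Hence it equals $[-iL,(k-i)L]$ for some $i\in[0,k]$. Likewise, the interval at $v$ is $[-jL,(k-j)L]$ for some $j\in[0,k]$. By the same lemma every color appears at $u$ or at $v$, so the number of colors is $(k+|i-j|)L+1$. Conversely, every pair $i,j\in[0,k]$ is realized by using suitable shifts of the interval coloring from Lemma \ref{block} on the $2k$ copies.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{sublinear} and of part 1 of Theorem \ref{bound}]
Let $G$ have $n$ vertices and $m\geq 1$ edges, and let $D=2(2m)^{1/3}$. As long as the current graph has a subgraph of minimum degree at least $D$, delete the edges of an interval colorable subgraph given by Lemma \ref{dense}. Each step removes at least $D^2/8$ edges, so there are at most $8m/D^2=D/2$ steps. By Lemma \ref{sparse}, the remaining graph has interval thickness at most $D$. Therefore
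$$\theta(G)\leq D/2+D=3(2m)^{1/3}\leq 3n^{2/3}.$$
In particular, $\theta(n)=o(n)$.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{bound}]
Let $G_1=G$, obtain $G_{i+1}$ from $G_i$ by deleting the edges of an interval colorable subgraph with the most edges, and let $m_i=\|G_i\|$. Suppose that $m_{i+1}>0$. By Lemma \ref{sparse}, $G_i$ has a subgraph of minimum degree at least $m_i/n$. So Lemma \ref{dense} gives $m_i-m_{i+1}\geq m_i^2/(8n^2)$, and
$$\frac{1}{m_{i+1}}-\frac{1}{m_i}\geq\frac{m_i-m_{i+1}}{m_i^2}\geq\frac{1}{8n^2}.$$
As $m_1\leq 8n^2$, it follows that $m_i\leq 8n^2/i$ for all $i$. For $i=\lceil 2\sqrt{n}\,\rceil$ we get $2m_i\leq 8n^{3/2}$, so $\theta(G_i)\leq 6\sqrt{n}$ by part 1. Thus $\theta(G)\leq (i-1)+\theta(G_i)\leq 8\sqrt{n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gaps}]
Let $L=\max\{15,d+1\}$. By Lemma \ref{spectrum}, the spectrum of ${\bf R}(k,L)$ has exactly $k$ gaps, and each has size $L-1\geq d$.
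\end{proof}

\end{document}
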